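\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\qq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bl}{\mathbf l}
\newcommand{\br}{\mathbf r}
\newcommand{\by}{\mathbf y}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\rr}{\mathfrak r}
\newcommand{\Ka}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dv}{div}
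\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A Sharp Criterion for the $L^1$--Stability of Supersonic Shear Flows]
{A Sharp Criterion for the $L^1$--Stability of Steady Supersonic Shear Flows with Vortex Sheets over Lipschitz Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional steady Euler flows over a Lipschitz wall near a supersonic shear flow whose profile has bounded variation and no Cantor part. The shear flow may contain countably many strong vortex sheets/entropy waves, together with distributed vorticity of any size. We prove that it is $L^1$--stable under small $BV$ perturbations, uniformly in the flow direction, if and only if an explicit continued fraction in the reflection coefficients of the sheets is less than one. The distributed vorticity does not enter the criterion. When the criterion holds, the entropy solution exists globally, depends Lipschitz continuously on the incoming flow and on the wall, and is unique among the locally $BV$ entropy solutions that stay uniformly close to the shear flow. This extends the theorem of Chen and Kukreja for one sheet between two constant states, and shows that two sheets can already be unstable.
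\end{abstract}
\maketitle

\section{Introduction}

We determine which supersonic shear flows along a wall are $L^1$--stable as solutions of the two-dimensional steady Euler system
\begin{equation}\label{euler}
\begin{cases}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho uB)_x+(\rho vB)_y=0,
\end{cases}
\qquad B=\frac{|\uu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\end{equation}
The state $U=(\uu,p,\rho)$ consists of the velocity $\uu=(u,v)$, the pressure, and the density. The gas is ideal and polytropic with exponent $\gamma>1$. We write $S$ for its entropy, $\Theta$ for its temperature, $c=\sqrt{\gamma p/\rho}$ for the sonic speed, and $M=|\uu|/c$ for the Mach number. Where $u>c$, the system is hyperbolic with $x$ in the role of time.

Every parallel flow at constant pressure solves \eqref{euler}. A jump in its profile is a vortex sheet/entropy wave, which we call a \emph{sheet}. For one sheet between two constant supersonic states, Chen--Zhang--Zhu \cite{CZZ} constructed global solutions over a perturbed wall. Chen--Kukreja \cite{CK} also perturbed the incoming flow, and proved $L^1$--stability with respect to it and uniqueness in Bressan's class of viscosity solutions. Related results cover a transonic sheet \cite{CKY}, reacting flows \cite{XZZ}, and a sheet between two strong shocks \cite{CR}. In each of these works the background is piecewise constant and has one strong sheet.

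With several sheets, or with a shear layer, an acoustic wave is reflected back and forth indefinitely. In other settings, such reflections have been controlled by sufficient conditions on the absolute values of the reflection coefficients; see \cite{Sch,Lew} for patterns of large waves, \cite{ABCD} for two phase interfaces, and \cite{ST,CEGGP} for bounded intervals. Temple--Young \cite{TY} treated unsteady gas flows of large variation and small amplitude on long but finite time intervals. For classical solutions, Coron--Nguyen \cite{CN} showed that state-dependent travel times can destroy the cancellations present in a linear boundary value problem. For solutions of small variation, uniqueness without auxiliary regularity conditions was proved in \cite{BDL}, and uniqueness among bounded solutions with strong traces in \cite{CKV,CFK} and, with inflow or outflow boundaries, in \cite{KMOV}. We know of no earlier global $BV$ theory near a supersonic shear flow of large vorticity, and of no necessary and sufficient condition for its stability.

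Our setting is the following.
\begin{itemize}
\item[(i)] The background is $\bar U(y)=(\bar u(y),0,\bar p,\bar\rho(y))$ for $y>0$, with constant $\bar p>0$, $\inf\bar\rho>0$, and $\inf(\bar u-\bar c)>0$. The functions $\bar u$ and $\bar\rho$ have finite total variation, and their derivatives have no Cantor part. No smallness is assumed.
\item[(ii)] The wall is the Lipschitz graph $\Gamma=\{y=g(x),\ x>0\}$ with $g(0)=0$, and $\Omega=\{y>g(x),\ x>0\}$. The incoming flow is $U_0(y)$. The \emph{size} of the data $(U_0,g)$ is
\[
\sup|U_0-\bar U|+\TV(U_0-\bar U)+\sup|g'|+\TV(g').
\]
\end{itemize}
We solve \eqref{euler} in $\Omega$ with
\begin{align}
&\textbf{Boundary Condition:}&& v=g'(x)u\quad\text{on }\Gamma,\label{bc}\\
&\textbf{Cauchy Condition:}&& U|_{x=0}=U_0.\label{ic}
\end{align}

\begin{definition}[Entropy solutions]
Let $U$ be bounded, of bounded variation on bounded subsets of $\Omega$, and such that $\rho$, $p$, and $u-c$ have positive lower bounds. It is an \emph{entropy solution} if it satisfies \eqref{euler} and $(\rho uS)_x+(\rho vS)_y\ge0$ in distributions, and its traces satisfy \eqref{bc}--\eqref{ic}. Its \emph{deviation} is $\|U(x,y)-\bar U(\eta(x,y))\|_{L^\infty}$, where $\eta(x,y)$ is the height at $x=0$ of the streamline through $(x,y)$.
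\end{definition}

\begin{definition}[$L^1$--stability]\label{def:stable}
The flow $\bar U$ is \emph{$L^1$--stable} if there are $\eps_0,C_0>0$ such that all data of size $\eps\le\eps_0$ have a global entropy solution of deviation at most $C_0\eps$, and any two of these solutions over the same wall satisfy
\[
\|U(x,\cdot)-V(x,\cdot)\|_{L^1}\le C_0\|U_0-V_0\|_{L^1}\qquad\text{for all }x>0.
\]
\end{definition}

The impedance of $\bar U$ and the reflection coefficient of a sheet $y=y_j$ are
\[
Z=\frac{\gamma\bar p\bar M^2}{\sqrt{\bar M^2-1}},\qquad
R_j=\frac{|Z(y_j+)-Z(y_j-)|}{Z(y_j+)+Z(y_j-)}.
\]
For $0<R<1$ and $0\le r\le\infty$, put
\[
\Psi_R(r)=R+\frac{(1-R^2)r}{1-Rr}\quad\text{if }Rr<1,\qquad \Psi_R(r)=\infty\quad\text{otherwise},
\]
and let $\Psi_0(r)=r$. The \emph{reflection index} of $\bar U$ is
\begin{equation}\label{index}
\rr=\sup\ \Psi_{R_1}\circ\Psi_{R_2}\circ\cdots\circ\Psi_{R_N}(0),
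\end{equation}
where the supremum is over all finite families of sheets, numbered upward from the wall. If there is no sheet, $\rr=0$. The main result of this paper, contained in Theorems \ref{thm:stable} and \ref{thm:unstable}, is that
\[
\boxed{\ \bar U\text{ is $L^1$--stable if and only if }\rr<1.\ }
\]
When $\rr<1$, we also prove Lipschitz dependence on the wall, and uniqueness among all entropy solutions of small deviation, with no bound on their variation (Theorem \ref{thm:unique}). By Lemma \ref{lem:index}, the criterion has the following consequences.
\begin{itemize}
\item A flow with at most one sheet is stable, however large its distributed vorticity. The background of \cite{CK} is the piecewise constant case.
\item A flow with two sheets is stable exactly when $R_2(1+2R_1)<1$. In particular, a uniform jet in a uniform stream is stable exactly when the two impedances differ by a factor less than $3$.
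\item A flow is stable if the jumps of $\log Z$ have total size at most $\pi/2$, and this constant is optimal.
\end{itemize}
We do not treat backgrounds with a Cantor part, although the perturbation may have one. We also do not address uniqueness among merely bounded solutions; compare \cite{Kr}.

The main difficulty is that a Glimm functional adds the absolute values of the reflected waves. It cannot distinguish a smooth shear layer from a fine staircase of sheets, and such a staircase is unstable once $\TV(\log Z)>\pi/2$. We therefore use front tracking only over a short fixed distance, and prove the global estimates for exact solutions. At high frequencies in $x$, a corrector removes the reflections caused by the distributed shear. At low frequencies, we freeze the coefficients and use the acoustic energy flux together with the Wiener--Pitt theorem. The $BV$ bounds then follow by comparing a solution with its own translates.

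Several of our tools are borrowed. The averaged matrix and the absence of expansive jumps in its eigenvalues come from Hu--LeFloch \cite{HL} and LeFloch \cite{LeF}. Section 4 is a space-time version of the estimates of Bressan--Liu--Yang \cite{BLY}. Expansions over reflected paths for the linear wave equation are studied in \cite{GKL}. The uniqueness proof follows the method of weighted relative entropy with shifted fronts \cite{CKV,GKV,CFK}, with the weight of Serre--Vasseur \cite{SV} at contacts. The mechanism of the instability is akin to that of \cite{CN}.

In \S2, we pass to Lagrangian coordinates and describe the waves and their reflections. In \S3, we construct front tracking approximations on a short interval. In \S4, we introduce a functional for the distance between two solutions, and in \S5 we estimate it. Global existence and stability are proved in \S6, uniqueness in \S7, and the necessity of the condition $\rr<1$ in \S8.

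\section{Steady Euler Equations in Lagrangian Coordinates: Waves and Reflections}

Throughout, $C$ and $c_0$ denote positive constants depending only on $\bar U$ and the gas. All states lie near the range of $\bar U$. The labels $a$ and $b$ refer to the values above and below a curve, and $[\,\cdot\,]$ is the value above minus the value below.

\subsection{The Lagrangian system}
Put $m(\eta)=(\rho u)(0,\eta)$, and define $\eta(x,y)$ by $m\,\dd\eta=\rho u\,\dd y-\rho v\,\dd x$ with $\eta=0$ on $\Gamma$. The map $(x,y)\mapsto(x,\eta)$ is bi-Lipschitz. Set
\[
w=\frac vu,\qquad \tau=\frac1{\rho u},\qquad z=(w,p),\qquad \xi=(S,B,m),
\]
and from now on write $U=(z,\xi)$. As in \cite{Wag}, problem \eqref{euler}--\eqref{ic} with its entropy inequality is equivalent to
\begin{equation}\label{lag}
W(U)_x+H(z)_\eta=0,\qquad S_x\ge0,\qquad w(x,0)=g'(x),\qquad U(0,\cdot)=U_0,
\end{equation}
where
\[
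W=\big(m\tau,\ mv,\ m(u+p\tau),\ B,\ m\big),\qquad H=(-w,\ p,\ -pw,\ 0,\ 0).
\]
The background is $(\bar z,\bar\xi(\eta))$ with $\bar z=(0,\bar p)$. Sizes and deviations in the old and new variables are comparable.

The height above the wall is $Y_U=\int_0^\eta m\tau\,\dd\eta'$. For two flows at a fixed $x$, we have $|Y_U-Y_V|\le C\|U-V\|_{L^1(\dd\eta)}$. Hence every component $\phi$ of the state, compared at equal heights above the walls, satisfies
\begin{equation}\label{EL}
\Big|\,\|\phi_U-\phi_V\|_{L^1(\dd y)}-\|(\phi_U-\phi_V)\partial_\eta Y_U\|_{L^1(\dd\eta)}\Big|
\le C\,\TV(\phi_V)\,\|U-V\|_{L^1(\dd\eta)}.
\end{equation}

\begin{lemma}\label{lem:structure}
The map $U\mapsto W$ is a local diffeomorphism. The Jacobian $D_WH$ has the triple eigenvalue $\lambda_0=0$, with eigenspace $\{\dd z=0\}$, and two genuinely nonlinear eigenvalues $\lambda_-<0<\lambda_+$, whose eigenvectors span $\{\dd\xi=0\}$. At $\bar U$, we have $\lambda_\pm=\pm\bar\lambda$ with $\bar\lambda=(\bar M^2-1)^{-1/2}$, the eigenvectors satisfy $\dd p=\pm Z\,\dd w$, and $|\lambda_\pm|$ increases with $p$ along them. For large $C_*$, the function $\cE=-mS+C_*(B^2+m^2)$ is an entropy with zero flux and positive definite Hessian in $W$.
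\end{lemma}

\begin{proof}
Fix $B$ and $m$, and let $\cG(w,p,S)=|\uu|\sqrt{1+w^2}=u+wv$. The Gibbs relation $|\uu|\,\dd|\uu|=-\dd p/\rho-\Theta\,\dd S$ gives
\begin{equation}\label{gibbs}
\dd\cG=v\,\dd w-\tau\,\dd p-\frac\Theta u\,\dd S,\qquad
\dd(u+p\tau)=p\,\dd\tau-w\,\dd v-\frac\Theta u\,\dd S.
\end{equation}
Moreover, $\cG_{ww}>0$, $\cG_{SS}<0$, and $\det D_z^2\cG=(M^2-1-w^2)/((1+w^2)\rho^2|\uu|^2)$, which is positive because $u>c$. By the partial Legendre transform in \eqref{gibbs}, $u+p\tau$ is locally a function of $(\tau,v,S)$ with negative definite Hessian, decreasing in $S$. This proves the first assertion and the strict convexity of $-S$ in $(\tau,v,u+p\tau)$. The term with $C_*$ gives convexity in all five variables.

For smooth solutions, the system reads
\begin{equation}\label{smooth}
\xi_x=0,\qquad m\,D_z^2\cG\,z_x+Jz_\eta=0,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
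Thus $(m\lambda_\pm)^{-1}=(-w\pm\sqrt{M^2-1})/(\rho|\uu|\sqrt{1+w^2})$, and $\cG_{ww}/\cG_{pp}=Z^2$ at $\bar U$. When $p$ increases at fixed $\xi$, $M$ decreases and $\rho|\uu|$ increases. The remaining assertions follow.
\end{proof}

We call the families $k=\pm$ \emph{acoustic}. For weak acoustic jumps, $S_x\ge0$ is equivalent to the Lax inequalities \cite[\S8.5]{Daf}. A jump of speed zero, called \emph{stationary}, satisfies the Rankine--Hugoniot conditions exactly when $[z]=0$.

\subsection{The averaged matrix}
For nearby states $U$ and $V$, let $\Delta$ denote the value at $V$ minus the value at $U$. Multiply the mean of $D_zH$ over the segment $[z_U,z_V]$ by the mean of $D_Wz$ over $[W(U),W(V)]$. The product $A(U,V)=A(V,U)$ has rank two and satisfies $A\Delta W=\Delta H$. Let $\lambda_\pm(U,V)$ be its nonzero eigenvalues, $\bl_\pm$ and $\br_\pm$ dual left and right eigenvectors, and $\bl_0$ the spectral projection onto its kernel. Define
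\[
q_j=\bl_j\Delta W,\qquad f_j=\bl_j\Delta H=\lambda_jq_j,\qquad j=-,0,+.
\]
By Lemma \ref{lem:structure}, we can normalize $\bl_\pm$ so that
\begin{equation}\label{fdef}
f_\pm=Z_\pm^{-1/2}\Delta p\pm Z_\pm^{1/2}\Delta w,
\end{equation}
where $Z_\pm(U,V)>0$ are smooth and equal $Z$ when $U=V=\bar U$. Thus $f=(f_+,f_-)$ is comparable in size to $\Delta z$ and to $\Delta H$. With this normalization, $\nabla\lambda_k\cdot\br_k>0$. On the diagonal, each partial gradient of $\lambda_k(U,V)$ equals $\frac12\nabla\lambda_k$, so that
\begin{equation}\label{gnl}
\lambda_k(U,V)-\lambda_k(U)=c_k(U,V)\,q_k+O\Big(\sum_{j\ne k}|q_j|\Big),\qquad c_k\ge c_0.
\end{equation}
For the same reason, $[\lambda_k(U,V)]<0$ across a $k$-shock of $U$, of $V$, or of both.

If $U$ and $V$ are themselves the two sides of a $k$-shock, its speed is $\lambda_k(U,V)$, and $q_j=0$ for $j\ne k$. In that case $\Delta\xi=\mu_kf_k$, where $\mu_k(U,V)$ denotes the mean of $D_W\xi$ over $[W(U),W(V)]$ applied to $\br_k/\lambda_k$. The function $\mu_k$ is smooth for all nearby pairs, and $\mu_k(U,U)=0$.

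\subsection{Reflections}
Put $\beta=\frac12\log Z$. If $Z_\pm=Z$ in \eqref{fdef}, then
\begin{equation}\label{boost}
e^{\beta J}f=(\Delta p+\Delta w,\ \Delta p-\Delta w).
\end{equation}
This vector is continuous across a sheet. Solving for the outgoing components gives
\begin{equation}\label{scatter}
f_+^a=Tf_+^b-\tanh[\beta]\,f_-^a,\qquad f_-^b=\tanh[\beta]\,f_+^b+Tf_-^a,
\end{equation}
where $|\tanh[\beta]|=R$ and $T=\sqrt{1-R^2}$. Note that $\sum R_j<\infty$ and $\prod(1-R_j)>0$.

For finitely many sheets, a \emph{ray} is a path along the acoustic characteristics that is reflected at the wall, and is either reflected or transmitted at each sheet it meets. Its \emph{weight} is the product of the corresponding factors $R_j$ and $T_j$.

\begin{lemma}\label{lem:index}
{\rm(i)} For finitely many sheets, $\rr$ is the total weight of the rays that start at the wall and end at their first return to it.

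{\rm(ii)} For one sheet, $\rr=R_1$. For two sheets, $\rr<1$ if and only if $R_2(1+2R_1)<1$.

{\rm(iii)} If $\sum_j|[\log Z](y_j)|\le\pi/2$, then $\rr<1$. This fails for every larger constant.
\end{lemma}

\begin{proof}
The map $\Psi_R$ is nondecreasing, and $\Psi_R(r)-r=R(1-2Rr+r^2)/(1-Rr)\ge0$ when $Rr<1$. Hence inserting a sheet does not decrease the composition in \eqref{index}. Part (i) follows by induction from $\Psi_R(r)=R+T^2r\sum_{n\ge0}(Rr)^n$, and (ii) is a direct computation. For $0\le r\le1$,
\[
\tan\big(\arctan\Psi_R(r)-\arctan r\big)=R\,\frac{1+r^2-2Rr}{1+r^2-2R^2r^2}.
\]
The right side is at most $R$, and equals $R+O(R^2)$ as $R\to0$. Under the hypothesis of (iii), $\sum\arctan R_j<\pi/4$, so that $\rr<1$. If instead there are $N$ jumps of $\log Z$ of size $\ell/N$ with $\ell>\pi/2$, then $\arctan r$ reaches $\pi/4$ for large $N$.
\end{proof}

\section{The Wave-Front Tracking Algorithm on a Short Interval}

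No condition on $\rr$ is needed in this section. Fix $\Lambda$ with $\Lambda^{-1}\le|\lambda_\pm|\le\Lambda$, and let $\theta>0$ be small, as required in Lemmas \ref{lem:ft} and \ref{lem:short}. The \emph{barriers} are $\eta=0$ and the finitely many points where $|[\bar\xi]|>\theta/2$. Choose $x_*>0$ so that distinct barriers are more than $\Lambda x_*$ apart, and so that every interval of length $2\Lambda x_*$, with the barriers removed, has $|\dd\bar\xi|$-measure at most $\theta$.

\subsection{Construction of the approximations}
Consider data of size $\eps\ll\theta$. Sampling $U_0$ and $\bar U$ on fine finite partitions that contain the barriers gives step functions $U_0^n$ and $\bar U^n$ converging uniformly, with $\TV(U^n_0-\bar U^n)\le\eps$. Away from the barriers, $\bar U^n$ varies by at most $\theta$ on intervals of length $\Lambda x_*$. In the same way, approximate $g'$ uniformly by step functions $g_n'$.

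We solve the initial Riemann problems and follow the fronts, as in \cite[Chapter 7]{Bre}. The projections of the two acoustic wave curves to the $z$-plane have slopes of opposite signs. Hence these problems are uniquely solvable with weak acoustic waves, whatever the jump in $\xi$. The strength $\alpha$ of an acoustic front is its parameter on the Lax curve, negative for shocks. The strength of a stationary front is $|[U]|$. A rarefaction front moves with speed $s=\lambda_k(U^b,U^a)$. For use in \S7, a $\pm$-shock may follow any path $\chi(x)$ with $\Lambda^{-1}\le\pm\dot\chi\le\Lambda$. There are four kinds of events.

\emph{Case 1. Two acoustic fronts meet.} We solve the Riemann problem.

\emph{Case 2. An acoustic front meets a stationary front.} We solve the Riemann problem, but require the outgoing stationary front to keep the jump $[z]$ of the incoming one.

\emph{Case 3. A front meets the wall.} We reflect it so that $w$ is unchanged at the wall.

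\emph{Case 4. The function $g_n'$ jumps.} We emit a $+$-wave that changes $w$ at the wall by this jump.

An outgoing wave in the family of an incoming front continues that front and is not split. When two fronts merge, it continues one of lowest generation. All other outgoing waves are new. The initial waves and those of Case 4 have generation $0$. Any other new wave has generation one more than the largest incoming generation. New rarefactions are split into fronts of strength at most $1/n$. A new acoustic wave of generation greater than $n$ is omitted. Its jump is taken up by the stationary front, as in \cite{ABCD}, or by the value at the wall. If several fronts meet at one point, adjacent approaching pairs are resolved there one after another. We denote the result by $U^n$.

\subsection{The Glimm functional}

\begin{lemma}\label{lem:ft}
For small $\eps$, $U^n$ is defined on $[0,x_*]$ and has finitely many fronts and events. Moreover:
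\begin{itemize}
\item[(i)] $\sup|U^n-\bar U^n|$, $\TV(U^n(x,\cdot)-\bar U^n)$, and the total acoustic strength are at most $C\eps$. So is the sum, over all events, of the absolute changes in the stationary jumps and in the total strength of each acoustic family.
\item[(ii)] Every rarefaction front has strength at most $C/n$. The sum of $|[z]|$ over the stationary fronts, and $|w-g_n'|$ at the wall, are at most $C2^{-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a front of generation $i$, put $|\alpha|_*=2^i|\alpha|$. An acoustic front \emph{can reach} whatever lies ahead of it within distance $\Lambda(x_*-x)$. Let $k_\alpha=\Ka_1$ if it can reach a barrier, and $k_\alpha=1$ otherwise. Define
\[
\mathcal V=\sum_{\rm acoustic}k_\alpha|\alpha|_*+\Ka_1\TV(g_n';(x,x_*)),\qquad
\mathcal Q=\sum|\alpha|_*|\alpha'|_*,\qquad \Upsilon=\mathcal V+\Ka_2\mathcal Q.
\]
The sum $\mathcal Q$ runs over three kinds of pairs: two fronts of the same acoustic family; a $+$-front below a $-$-front; and an acoustic front with a stationary front, other than a barrier, that it can reach. Between events, $\Upsilon$ cannot increase.

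The \emph{amount} $a$ of an event is $|\alpha|_*$ when $\alpha$ hits a barrier, $|g_n'(x+)-g_n'(x-)|$ in Case 4, and $|\alpha|_*|\alpha'|_*$ for any other collision. Let $\cA(x)$ be the sum of the amounts up to $x$. In a collision of two fronts, the outgoing waves are $C^{1,1}$ functions of the incoming jumps, and nothing changes if one of these vanishes. Hence, at every event, the new waves and the changes in the continued waves, beyond the addition of merging strengths, have total weighted strength at most $Ca$. A transmitted shock remains a shock, since $T>0$ in \eqref{scatter}.

As long as $\mathcal V+\cA\le\theta$, each front is paired in $\mathcal Q$ with total weighted strength at most $C\theta$. At a barrier and in Case 4, the outgoing fronts have $k_\alpha=1$, so that $\Upsilon$ changes by at most $(-\Ka_1+C+C\Ka_2\theta)a$. At any other event, it changes by at most $(C\Ka_1-\Ka_2+C\Ka_2\theta)a$. Choosing $\Ka_1$, $\Ka_2$, and $\theta$ in this order, we find that
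\begin{equation}\label{glimm}
\Upsilon+\cA\quad\text{is nonincreasing}.
\end{equation}
Since $\Upsilon(0)\le C\eps$, the condition $\mathcal V+\cA\le\theta$ persists. The total decrease of the strength of a family is bounded by its initial value plus its total increase. This proves (i).

Two fronts meet at most once, and a front meets the wall at most once. By induction, each generation has finitely many fronts, and no generation exceeds $n+1$. The omitted waves have total strength at most $C2^{-n}\cA$, which gives the second part of (ii).

Finally, a rarefaction front never meets another rarefaction front of its family, and is weakened by merging with a shock. Its strength is multiplied by at most $1+C|\alpha'|$ when it crosses a front $\alpha'$. The total strength of the other families ahead of it drops by $|\alpha'|$ at this crossing, and grows by at most $Ca$ at any event. Thus the sum of these $|\alpha'|$ is bounded, and (ii) follows.
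\end{proof}

We measure the error in the shock speeds by
\[
e_n=\sum_{\rm shocks}\int|\alpha|\,|\dot\chi-s|\,\dd x,\qquad s=\lambda_k(U^b,U^a).
\]

\section{A Functional for the $L^1$--Distance between Two Solutions}

Let $Q=(0,X)\times(0,\infty)$ with $X<\infty$. In \S4 and \S5, a \emph{solution} is an entropy solution of \eqref{lag} with small deviation and finite total variation on $Q$. No constant depends on $X$. We use the chain rule and the slicing theory for $BV$ functions \cite[\S\S3.10--3.11]{AFP}.

\subsection{Vector fields and wave measures}
For a bounded integrable field $\ba=(a,b)$ on $Q$, extended by zero, put
\[
\|\ba\|=\operatorname*{ess\,sup}_x\|a(x,\cdot)\|_{L^1}+|\dv\ba|(\R^2).
\]
After mollification, differentiating $\iint_{\eta<\eta'}a(x,\eta)a'(x,\eta')\,\dd\eta\,\dd\eta'$ and integrating over $x\in\R$ gives the classical interaction inequality
\begin{equation}\label{divcurl}
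\Big|\iint(ab'-a'b)\,\dd x\,\dd\eta\Big|\le\|\ba\|\,\|\ba'\|.
\end{equation}
If $\ba=(a,\lambda a)$, we write $\ba^\sharp=(|a|,\lambda|a|)$. A jump of $\lambda$ along a curve of speed $s$ is \emph{expansive} if $\lambda^b<s<\lambda^a$.

\begin{lemma}\label{lem:kato}
Let $a\in BV(Q)$ be bounded. Let $\lambda$ be bounded, of finite variation, and without expansive jumps. Then $\ba=(a,\lambda a)$ satisfies $\dv\ba^\sharp\le|\dv\ba|$ in $Q$, and
\[
\|\ba\|+\|\ba^\sharp\|\le C\big(\|a(0,\cdot)\|_{L^1}+\|(\lambda a)(\cdot,0)\|_{L^1}+|\dv\ba|(Q)\big).
\]
\end{lemma}

\begin{proof}
For the diffuse parts, $\dv\ba^\sharp=\operatorname{sgn}(a)\dv\ba$. On a jump that is not expansive, $[\,|a|(\lambda-s)]\le|[a(\lambda-s)]|$. This proves the first claim. Hence the positive part of $\dv\ba^\sharp$ on $\R^2$ is bounded by the sum in parentheses. This positive part bounds $\|a(x,\cdot)\|_{L^1}$, and it has the same mass as the negative part.
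\end{proof}

The jump set of a solution $U$ consists, up to a set of length zero, of acoustic shocks and stationary jumps. The diffuse part of $DU$ satisfies \eqref{smooth}. For $k=\pm$, define
\[
s_k=\lambda_k\big(U(x-,\eta),U(x+,\eta)\big),\qquad
\omega_k=\big|\bl_k\big(U(x-,\eta),U(x+,\eta)\big)\partial_xH\big|,
\]
and let $\omega_0$ be the restriction of $\partial_\eta\xi$ to the complement of the shocks. Then there are bounded vector functions $\mathbf b_k$ with
\begin{equation}\label{DU}
\partial_xU=\sum_{k=\pm}\mathbf b_k\,\omega_k,\qquad
\partial_\eta U=-\sum_{k=\pm}\frac{\mathbf b_k}{s_k}\,\omega_k+(0,\omega_0).
\end{equation}
In integrals against $\omega_\pm$, functions are evaluated at $(x-,\eta)$.

\begin{definition}[Regular solutions]
A solution is \emph{$K$-regular} on $Q$ if
\begin{itemize}
\item[(R1)] $|U-\bar U|\le K$;
\item[(R2)] $\big|\int(a-b/s_k)\,\dd\omega_k\big|\le K\|\ba\|$ for $k=\pm$ and every bounded $\ba=(a,b)\in BV(Q)$;
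\item[(R3)] $|\omega_0-\dd x\otimes\dd\bar\xi|\le\dd x\otimes\nu$ for some measure $\nu$ on $(0,\infty)$ of mass at most $K$.
\end{itemize}
\end{definition}

Testing (R2) with $(\mathbf 1_E,0)$ and $(0,\mathbf 1_E)$ for rectangles $E$, and using \eqref{DU} and (R3), we obtain
\begin{equation}\label{tv}
\TV(U(\cdot,\eta))\le CK\ \text{ for a.e. }\eta,\qquad
\TV(U(x,\cdot)-\bar U)\le CK\ \text{ for }0\le x\le X.
\end{equation}
The first bound uses only (R2). Regularity passes to substrips. Cutting a field at a fixed $x$ at most doubles its norm. Hence a solution that is $K$-regular on two adjacent strips is $4K$-regular on their union.

\subsection{The functional}
Let $U$ and $V$ be solutions with $(U-V)(0,\cdot)\in L^1$. Write $\qq_k=(q_k,f_k)$ and $\qq_0^\sharp=(|q_0|,0)$, and define
\[
\cN(U,V)=\|\qq_0^\sharp\|+\sum_{k=\pm}\big(\|\qq_k\|+\|\qq_k^\sharp\|+\|\mu_k\qq_k\|\big).
\]
This is finite, and $\|(U-V)(x,\cdot)\|_{L^1}\le C\cN$. We also use the finite quantities
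\[
F=\sup_\eta\|f(\cdot,\eta)\|_{L^1(0,X)},\qquad I=\mathcal I(Q),\qquad
\mathcal I=\sum_{U,V}\sum_{k=\pm}|\Delta H-s_k\Delta W|\,\omega_k.
\]
The supremum includes one-sided traces, and the outer sum runs over the waves of both solutions.

Suppose that $U$ and $V$ are $K$-regular, and let $\nu=\nu_U+\nu_V$. For any smooth row vector $\bl(U,V)$,
\begin{equation}\label{div}
|\dv(\bl\Delta W,\bl\Delta H)|\le C\mathcal I+C|f|\,\dd x\otimes(|\dd\bar\xi|+\nu)\qquad\text{in }Q.
\end{equation}
Indeed, $(\Delta W,\Delta H)$ is divergence free. The diffuse part of the left side therefore comes from $\bl_x\Delta W+\bl_\eta\Delta H$, to which \eqref{DU} applies. On a jump of speed $s$, the vector $\Delta H-s\Delta W$ is continuous, and the divergence is $[\bl](\Delta H-s\Delta W)\,\dd x$.

\begin{lemma}\label{lem:N}
If $U$ and $V$ are $K$-regular and $K$ is small, then
\[
I\le CK\cN,\qquad \cN\le C\big(\|(U-V)(0,\cdot)\|_{L^1}+F\big).
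\]
\end{lemma}

\begin{proof}
By symmetry, consider the $k$-waves of $U$. Put $\Phi=\Delta H-s_k\Delta W$ and $\Phi_j=\bl_j\Phi=(\lambda_j-s_k)q_j$. For $j\ne k$, we have $|q_j|\le C|\Phi|$, and (R2) applied to $\qq_j^\sharp$ gives $\int|\Phi_j|\,\dd\omega_k\le CK\cN$.

Let $\Sigma$ be the set of points on the $k$-shocks of $U$ at which $\lambda_k^a\le s_k\le\lambda_k^b$, where $\lambda_k=\lambda_k(U,V)$. On $\Sigma$, we have $\dv\qq_k^\sharp=-(|\Phi_k^a|+|\Phi_k^b|)\,\dd x$ and $\omega_k\le CK\,\dd x$. Thus $\int_\Sigma|\Phi_k|\,\dd\omega_k\le CK\cN$. We claim that
\begin{equation}\label{sign}
\Phi_k\ge-CK|\Phi|\qquad\omega_k\text{-a.e. outside }\Sigma.
\end{equation}
On the diffuse part, $s_k=\lambda_k(U)$, and this follows from \eqref{gnl}. On a shock with $\lambda_k^a>s_k$, the Lax inequality and \eqref{gnl} give
\[
0<\lambda_k^a-s_k<\lambda_k^a-\lambda_k(U^a)\le c_kq_k^a+C|\Phi|.
\]
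If $q_k^a\ge0$, then $\Phi_k^a\ge0$. Otherwise $|\lambda_k^a-s_k|\le C|\Phi|$, and hence $|\Phi_k^a|\le CK|\Phi|$. If $\lambda_k^b<s_k$, the same argument applies on the lower side. Since $[\Phi_k]=[\bl_k]\Phi=O(K)|\Phi|$, the claim holds on both sides.

Now (R2), applied to the signed field $\qq_k$, gives $\big|\int\Phi_k|s_k|^{-1}\dd\omega_k\big|\le K\cN$. Together with \eqref{sign} and the previous bounds, this yields $I\le CK(\cN+I)$, which proves the first estimate.

By \S2.2, $\lambda_k(U,V)$ has no expansive jump on a $k$-shock. On all other jumps, $\lambda_k-s$ has the same sign on both sides. Lemma \ref{lem:kato} and \eqref{div} therefore bound $\|\qq_k\|$ and $\|\qq_j^\sharp\|$ by $C(\|(U-V)(0,\cdot)\|_{L^1}+F+I)$. By \eqref{div} with $\bl=\mu_k\bl_k$, the same bound holds for $\|\mu_k\qq_k\|$. Absorbing $I$ completes the proof.
\end{proof}

Conversely, the functional controls the regularity. Write $U^h=U(\cdot+h,\cdot)$, and consider the pair $(U,U^h)$ for $0<x<X-h$.

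\begin{lemma}\label{lem:translate}
Let $U$ be a solution with $|U(0,\cdot)-\bar U|\le K$ and $\TV(U(x,\cdot)-\bar U)\le K$ for $x$ near $0$. If $\cN(U,U^h)\le Kh$ for all small $h>0$, then $U$ is $CK$-regular.
\end{lemma}

\begin{proof}
We use the following fact about a $BV$ function $U$ of one variable. If $\phi$ is of bounded variation and $P$ is continuous, then
\begin{equation}\label{slice}
\frac1h\int\phi\,P(U,U^h)\,|f_k(U,U^h)|\,\dd x\longrightarrow
\int\phi(x-)\,P(U(x-),U(x+))\,\dd\omega_k,
\end{equation}
and the corresponding statement holds without absolute values. To see this, divide the interval into finitely many open pieces on which $U$ and $\phi$ have small oscillation. Each division point contributes its atom. On each piece, freeze the coefficients, and use that the $L^1$--norms of difference quotients converge to the total variation. We apply \eqref{slice} for a.e. $\eta$, and integrate in $\eta$ by dominated convergence.

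Apply \eqref{divcurl} to $\ba$ and $h^{-1}\qq_k^\sharp(U,U^h)$. In the limit we obtain (R2). This gives the first bound in \eqref{tv}, and hence (R1).

The measure $\partial_x\xi$ is the sum of its restrictions $\xi_k$ to the $k$-shocks, and $\omega_0=\partial_\eta\xi+\sum_k\xi_k/s_k$. Therefore
\[
\partial_x\omega_0=\sum_{k=\pm}\dv(\xi_k/s_k,\ \xi_k).
\]
By \eqref{slice} and the properties of $\mu_k$, the field $(\xi_k/s_k,\xi_k)$ is the weak limit of $h^{-1}\mu_k\qq_k(U,U^h)$. Thus $|\partial_x\omega_0|(Q)\le K$. It follows that $\omega_0=\dd x\otimes\omega_0(x)$ with $|\omega_0(x)-\omega_0(x')|\le\nu_1$, where $\nu_1$ is the projection of $|\partial_x\omega_0|$ to the $\eta$-axis. Since $\omega_0-\dd x\otimes\dd\bar\xi$ is a restriction of $\partial_\eta(\xi-\bar\xi)$, there is a small $x'$ for which $|\omega_0(x')-\dd\bar\xi|$ has mass at most $K$. Adding this measure to $\nu_1$ gives (R3).
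\end{proof}

\section{The $L^1$--Stability Estimates}

By Lemma \ref{lem:N}, it remains to bound $F$ by the distance between the data,
\[
d=\|(U-V)(0,\cdot)\|_{L^1}+\|\Delta w(\cdot,0)\|_{L^1(0,X)}.
\]
We write $F_\pm(\eta)=\|f_\pm(\cdot,\eta)\|_{L^1(0,X)}$.

\subsection{Estimates on a short interval}

\begin{lemma}\label{lem:short}
If $X\le x_*$, and $U$ and $V$ are $K$-regular with $K$ small, then $\cN+F\le Cd$.
\end{lemma}

\begin{proof}
Fix $\eta$, and let $\eta_1<\eta$ be the nearest barrier below it. Integrate $\dv\qq_+^\sharp\le|\dv\qq_+|$ over the region $\max\{\eta_1,\eta-\Lambda(X-x)\}<\eta'<\eta$. Nothing enters through the slanted side. By \eqref{div},
\[
F_+(\eta-)\le C\big(d+I+(\theta+K)F\big)+F_+(\eta_1+).
\]
The last term is absent if $\eta$ is itself a barrier. The symmetric bound holds for $F_-(\eta+)$. At a barrier, $\Delta z$ is continuous, and by \eqref{fdef} it is bounded by the incoming components $f_+^b$ and $f_-^a$. At the wall, it is bounded by $f_-$ and $\Delta w$. Hence $F\le C(d+I+(\theta+K)F)$, with $C$ independent of $\theta$. For small $\theta$ and $K$, we conclude by Lemma \ref{lem:N}.
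\end{proof}

\begin{lemma}\label{lem:limit}
If $\eps$ is small and the approximations of \S3 satisfy $e_n\to0$, then a subsequence converges in $L^1_{\rm loc}$ to a $C\eps$-regular solution $U$ on $0<x<x_*$. It satisfies $\|U(h,\cdot)-U_0\|_{L^1}\le C\eps h$.
\end{lemma}

\begin{proof}
Only the acoustic fronts move, so that $\|U^n(x+h,\cdot)-U^n(x,\cdot)\|_{L^1}\le C\eps h$. Helly's theorem gives a limit $U$. By Lemma \ref{lem:ft}(ii),
\begin{equation}\label{defect}
\sum_{\rm fronts}\int\big|[H]-\dot\chi[W]\big|\,\dd x\le C(e_n+1/n)\longrightarrow0.
\end{equation}
Also $S^n_x\ge0$. Thus $U$ satisfies the equations and the entropy inequality.

For $U^n$, let $\omega_k=\sum|\alpha|\,|\dd\eta|$ and $s_k=\dot\chi$ along the $k$-fronts. By Lemma \ref{lem:ft}(i), the vector measure $\sum|\alpha|(\dd x,\dd\eta)$ along these fronts has divergence of mass at most $C\eps$. Average it over small backward translations in $x$, apply \eqref{divcurl}, and let the translations tend to zero. This gives (R2) with $K=C\eps$. Properties (R1) and (R3) hold relative to $\bar U^n$. In particular, $\|w^n(\cdot,\eta)-g'\|_{L^1(0,x_*)}\le C\eps\eta+o(1)$, so that $U$ satisfies the boundary condition.

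Fix $h$. We repeat the proofs of Lemmas \ref{lem:N} and \ref{lem:short} for the pair $(U^n,(U^n)^h)$. Only three points change.

First, $\Phi$ is no longer continuous across the fronts. By \eqref{defect}, this adds a measure of mass $o(1)$ to \eqref{div}, and an error $o(1)$ at the barriers.

Second, the Lax inequalities hold only up to an error $|\dot\chi-s|$ on shocks and $C/n$ on rarefaction fronts. Thus \eqref{sign} holds up to $C(|\dot\chi-s|+1/n+|[\Phi]|)$, whose integral against $\omega_k$ is $o(1)$.

Third, $\lambda_k$ may have expansive jumps. At such a jump, one of the two functions has a $k$-rarefaction front $\alpha$, and the jump of the other is $O(\alpha)$. On both sides, $\lambda_k$ is then within $C\alpha\le C/n$ of $\dot\chi$, and hence of the characteristic speed of the first function. By \eqref{gnl}, $|q_k|\le C(1/n+|\Phi|)$ on both sides. The density of $\dv\qq_k^\sharp$ there is thus at most $C\alpha(1/n+|\Phi^a|+|\Phi^b|)$. These jumps contribute at most $CI+o(1)$.

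Since $d\le C\eps h$ for this pair, we obtain $\cN(U^n,(U^n)^h)\le C\eps h+o(1)$. The norm $\|\cdot\|$ is lower semicontinuous under $L^1_{\rm loc}$ convergence. Hence $\cN(U,U^h)\le C\eps h$, and Lemma \ref{lem:translate} applies.
\end{proof}

\subsection{Two linear estimates}
Let $\bla=\diag(\lambda_+,\lambda_-)(U,V)$ for two $K$-regular solutions, and let $\bar\bla=\diag(\bar\lambda,-\bar\lambda)$. For a vector function $G=(G_+,G_-)$, put
\[
\cL_\beta G=\partial_x(e^{\beta J}\bla^{-1}G)+\partial_\eta(e^{\beta J}G),\qquad
\bar\cL G=\partial_x(e^{\beta J}\bar\bla^{-1}G)+\partial_\eta(e^{\beta J}G).
\]
Let $\beta_N$ be the step function, vanishing near $\eta=0$, that has the $N$ largest jumps of $\beta$. The next lemma is the only place where we use $\rr<1$.

\begin{lemma}\label{lem:jumps}
If $\rr<1$, then every bounded $G\in BV(Q)$ satisfies
\[
\sup_\eta\|G(\cdot,\eta)\|_{L^1}\le C\big(\|G(0,\cdot)\|_{L^1}+\|(G_+-G_-)(\cdot,0)\|_{L^1}+|\cL_{\beta_N}G|(Q)\big),
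\]
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Let $d_G$ be the sum in parentheses, and $P_\pm(\eta)=\|G_\pm(\cdot,\eta)\|_{L^1}$. Let $\pi$ be the sum of $|G(0,\eta)|\,\dd\eta$ and the projection of $|\cL_{\beta_N}G|$ to the $\eta$-axis. Between the $N$ sheets, Lemma \ref{lem:kato} gives $\dd P_+\le C\pi$ and $-\dd P_-\le C\pi$. At a sheet carrying mass $\pi_j$, \eqref{scatter} gives
\[
P_+^a\le TP_+^b+RP_-^a+C\pi_j,\qquad P_-^b\le RP_+^b+TP_-^a+C\pi_j.
\]
Let $r(\eta)\le\rr$ be the composition in \eqref{index} over those of the $N$ sheets that lie above $\eta$, so that $r^b=\Psi_R(r^a)$. Put $\Xi=\max\{P_--rP_+,0\}$. Substituting $P_-^a\le r^aP_+^a+\Xi^a$, we obtain
\begin{equation}\label{riccati}
P_+^a\le\frac{TP_+^b+R\,\Xi^a+C\pi_j}{1-Rr^a},\qquad
\Xi^b\le\frac{T\,\Xi^a}{1-Rr^a}+C\pi_j.
\end{equation}
Between sheets, $-\dd\Xi\le C\pi$, and $\Xi$ vanishes at infinity. Since $\prod(1-R_j)>0$, it follows that $\Xi\le Cd_G$. At the wall,
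\[
P_+(0)\le P_-(0)+d_G\le\rr P_+(0)+Cd_G,
\]
so that $P_+(0)\le Cd_G$. The first inequality in \eqref{riccati} carries this bound upward. Finally, $P_-\le P_++\Xi$.
\end{proof}

For the frozen operator, we use the Wiener--Pitt theorem in the following form \cite[\S4.18]{HP}. \emph{Let $D$ be a finite measure on $[0,\infty)$ that is the sum of an atomic and an absolutely continuous measure. If its Laplace transform satisfies $\inf_{\operatorname{Re}s\ge0}|\hat D(s)|>0$, then $D$ has a convolution inverse that is a finite measure on $[0,\infty)$.}

\begin{lemma}\label{lem:frozen}
Let $\eta_*$ be sufficiently large and not the height of a sheet, and let $Q_*=(0,X)\times(0,\eta_*)$. Every bounded $G\in BV(Q_*)$ with $G(0,\cdot)=0$ satisfies
\[
\sup_{\eta<\eta_*}\|G(\cdot,\eta)\|_{L^1}\le C\big(|\bar\cL G|(Q_*)+\|(G_+-G_-)(\cdot,0)\|_{L^1}+\|G_-(\cdot,\eta_*)\|_{L^1}\big),
\]
with $C$ independent of $\eta_*$.
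\end{lemma}

\begin{proof}
Use the travel time $\zeta=\int_0^\eta\dd\eta'/\bar\lambda$, and let $\ell=\zeta(\eta_*)$. The equation $\bar\cL G=0$ becomes
\[
\partial_\zeta G+\diag(1,-1)\,\partial_xG=\mathsf M\,G(\cdot,\zeta-),\qquad
\mathsf M=-J\beta_\zeta\,\dd\zeta+\sum_j\big(e^{-[\beta]_jJ}-\mathrm{Id}\big)\delta_{\zeta_j},
\]
where $\beta_\zeta$ is the density of the absolutely continuous part. Its propagator from $\zeta'$ to $\zeta$ is convolution in $x$ with
\[
\mathcal T(\zeta,\zeta')=\sum_{n\ge0}\ \int_{\zeta'<t_1<\dots<t_n\le\zeta}
\mathcal S(\zeta-t_n)\,\mathsf M(\dd t_n)\,\mathcal S(t_n-t_{n-1})\cdots\mathsf M(\dd t_1)\,\mathcal S(t_1-\zeta'),
\]
where $\mathcal S(t)=\diag(\delta_t,\delta_{-t})$. Since $\mathsf M$ is a finite measure, the series converges in total variation, uniformly in $\zeta$ and $\zeta'$. Its sum is supported in $|x|\le\zeta-\zeta'$.

Let $D_\ell$ be the second component of $\delta_\ell*\mathcal T(\ell,0)(1,1)^\top$. Each term of $D_\ell$ is the image of a product measure on a simplex, under the map giving twice the length travelled in the $+$ family. This map is nonnegative and does not depend on $\ell$. Hence $D_\ell$ converges in total variation, as $\ell\to\infty$, to a measure $D$ on $[0,\infty)$. A factor $J\beta_\zeta(t_i)\,\dd t_i$ changes the family at $t_i$, so that the map has derivative $\pm2$ in $t_i$. The terms containing such a factor are therefore absolutely continuous. All other terms are atomic.

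For $\operatorname{Re}s\ge0$, let $\hat G(\zeta)$ be the Laplace transform of $\mathcal T(\zeta,0)(1,1)^\top$. The energy flux $|\hat G_-|^2-|\hat G_+|^2$ vanishes at $\zeta=0$, is continuous across the sheets, and has derivative $2\operatorname{Re}s\,|\hat G|^2\ge0$. Thus $|\hat G_+|\le|\hat G_-|$. It follows that $\log|e^{-s\zeta}\hat G_-|$ decreases at rate at most $|\beta_\zeta|$, and by at most $|[\beta]|$ at a sheet. Therefore $|\hat D_\ell(s)|\ge e^{-\TV(\beta)}$. By the Wiener--Pitt theorem, $D$ is invertible. Hence, for large $\ell$, the measures $D_\ell$ have uniformly bounded inverses supported in $[0,\infty)$.

Now extend the three data in the statement by zero outside $0<x<X$. Duhamel's formula in $\zeta$ gives a solution $G'$ with the prescribed source, the prescribed value of $G'_+-G'_-$ at $\zeta=0$, and an arbitrary value $G'_-(\cdot,0)=a$. The condition at $\zeta=\ell$ takes the form $D_\ell*a=a'$, where $a'$ is supported in $x\ge0$ and is bounded by the data. Solving for $a$, we find that $G'$ satisfies the asserted bound and vanishes for $x<-\ell$.

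Extend $G$ by zero to $x<0$. Then $G''=G-G'$ solves the homogeneous problem for $x<X$. After a one-sided mollification in $x$, it satisfies $\partial_x|G''|^2+\partial_\zeta(|G''_+|^2-|G''_-|^2)=0$, and no energy enters at $\zeta=0$ or $\zeta=\ell$. Hence $G''=0$ for $x<X$.
\end{proof}

\subsection{The global estimate}

\begin{lemma}\label{lem:global}
Suppose that $\rr<1$. There is $K_0>0$ such that, for every $X$, any two $K$-regular solutions with $K\le K_0$ satisfy $\cN+F\le Cd$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:N}, it suffices to prove that $F\le Cd$. Put $d'=d+KF$.

\emph{Step 1. The equation for $f$.} We have $e^{\beta J}f=\mathsf B(\bar\xi,U,V)\Delta z$ with a smooth matrix $\mathsf B$. By \eqref{boost}, $\mathsf B$ is constant when $U=V=(\bar z,\bar\xi)$. The part of its derivative due to $\dd\bar\xi$ and to the two measures $\omega_0$ is therefore bounded by $C\,\dd x\otimes(K|\dd\bar\xi|+\nu)$. The computation leading to \eqref{div} then gives $|\cL_\beta f|(Q)\le C(I+KF)$. With Lemma \ref{lem:N} and \eqref{fdef}, we obtain
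\begin{equation}\label{feq}
\|f(0,\cdot)\|_{L^1}+\|(f_+-f_-)(\cdot,0)\|_{L^1}+|\cL_\beta f|(Q)\le Cd'.
\end{equation}

Let $0<\vartheta<1$, and let $\beta'$ be the density of the absolutely continuous part of $\dd\beta$. Choose $N$, then $b\in C_c^1(0,\infty)$ vanishing near the $N$ sheets, and then $\eta_*$ as in Lemma \ref{lem:frozen} and beyond the support of $b$, so that
\[
\sum_{\text{other sheets}}|[\beta]|+\|2b/\bar\lambda-\beta'\|_{L^1}+\TV(\beta;(\eta_*,\infty))\le\vartheta.
\]
Let $0<\kappa<1$. Below, $C$ is independent of these choices, $C'$ may depend on $b$, and $C''$ may depend on $b$, $\eta_*$, and $\kappa$.

\emph{Step 2. Low frequencies.} Define
\[
G(x,\eta)=\frac1\kappa\int_0^xe^{-(x-x')/\kappa}f(x',\eta)\,\dd x'.
\]
Then $\kappa G_x=f-G$, $\|G(\cdot,\eta)\|_{L^1}\le F$, and $\kappa|G|\le F$. The measure $\bar\cL G$ is the same average of $\cL_\beta f$ and of the initial trace, plus the $x$-derivative of the average of $e^{\beta J}(\bar\bla^{-1}-\bla^{-1})f$. Hence
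\[
|\bar\cL G|(Q_*)\le Cd'+C\eta_*KF/\kappa\le C''d'.
\]
Lemma \ref{lem:kato} on $\eta>\eta_*$ and \eqref{feq} give $F_-(\eta_*)\le C(d'+\vartheta F)$. By Lemma \ref{lem:frozen},
\begin{equation}\label{low}
\sup_{\eta<\eta_*}\|G(\cdot,\eta)\|_{L^1}\le C\vartheta F+C''d'.
\end{equation}

\emph{Step 3. High frequencies.} Put $\tilde f_\pm=f_\pm\pm\kappa bG_\mp$. This function has the same traces as $f$ at $x=0$ and at $\eta=0$. The added term satisfies
\begin{align*}
\dv\Big(\frac{\kappa bG_\mp}{\lambda_\pm},\ \kappa bG_\mp\Big)
={}&\pm\frac{2b}{\bar\lambda}(f_\mp-G_\mp)
+\kappa b\Big(\partial_\eta\mp\frac{1}{\bar\lambda}\partial_x\Big)G_\mp+\kappa b'G_\mp\\
&+\kappa b\,\partial_x\Big(\Big(\frac1{\lambda_\pm}\mp\frac1{\bar\lambda}\Big)G_\mp\Big).
\end{align*}
By the bound on $\bar\cL G$, the second and third terms have mass at most $C'\kappa F+C''d'$. The last term has mass at most $C'KF$, because $|\lambda_\pm\mp\bar\lambda|\le CK$, $\kappa|G|\le F$, and $\TV(\lambda_\pm(\cdot,\eta))\le CK$ by \eqref{tv}.

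On the other hand, \eqref{feq} shows that $\cL_{\beta_N}f=-e^{\beta_NJ}\beta'Jf$, up to a measure of mass $C(d'+\vartheta F)$. Adding the two contributions gives
\[
\cL_{\beta_N}\tilde f=e^{\beta_NJ}J\Big(\Big(\frac{2b}{\bar\lambda}-\beta'\Big)f-\frac{2b}{\bar\lambda}G\Big),
\]
up to a measure of mass $(C\vartheta+C'\kappa)F+C''d'$. By the choice of $b$ and \eqref{low}, the displayed term obeys the same bound. Lemma \ref{lem:jumps} applied to $\tilde f$ now yields
\[
F\le(C\vartheta+C'\kappa)F+C''(d+KF).
\]
Choosing $\vartheta$, then $\kappa$, and then $K_0$ small completes the proof.
\end{proof}

\section{Global Existence and $L^1$--Stability of Entropy Solutions}

The estimates of \S3--\S5 give the first half of the criterion.

\begin{theorem}\label{thm:stable}
Suppose that $\rr<1$. There are $\eps_0,C>0$ such that, for all data of size $\eps\le\eps_0$, problem \eqref{euler}--\eqref{ic} has a global entropy solution $U$ with the following properties.
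\begin{itemize}
\item[(i)] Its deviation is at most $C\eps$, and $\TV(U(x,\cdot))\le\TV(\bar U)+C\eps$ for all $x$. The variation of $(v/u,p)$ is at most $C\eps$ on each vertical line and along each streamline, including the wall and the sheets.
\item[(ii)] If $V$ is the solution for data $(V_0,\tilde g)$ of size at most $\eps_0$, then, for every $X>0$,
\begin{multline*}
\int_0^\infty\big|U(X,g(X)+y)-V(X,\tilde g(X)+y)\big|\,\dd y
+\int_0^X\big|p_U(x,g(x))-p_V(x,\tilde g(x))\big|\,\dd x\\
\le C\big(\|U_0-V_0\|_{L^1}+\|g'-\tilde g'\|_{L^1(0,X)}\big).
\end{multline*}
\end{itemize}
In particular, $\bar U$ is $L^1$--stable.
\end{theorem}

\begin{proof}
Let all shocks in \S3 move with their Rankine--Hugoniot speeds. Then $e_n=0$, and Lemma \ref{lem:limit} gives a $C\eps$-regular solution $U$ on $(0,x_*)$.

Suppose that $U$ has been extended to a $K_0$-regular solution on $(0,X)$, with $X\ge x_*$. For the pair $(U,U^h)$ and small $h$,
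\[
d\le\|U(h,\cdot)-U_0\|_{L^1}+h\TV(g')\le C\eps h.
\]
Lemmas \ref{lem:global} and \ref{lem:translate} show that $U$ is in fact $C_1\eps$-regular on $(0,X)$, with $C_1$ independent of $X$. By \eqref{tv}, the data at $x=X$ have size at most $CC_1\eps$. Lemma \ref{lem:limit} extends $U$ to $(0,X+x_*)$, where it is $CC_1\eps$-regular. If $CC_1\eps_0\le K_0$, the argument can be repeated indefinitely. Thus $U$ is global and $C_1\eps$-regular on every strip.

Part (i) follows from (R1) and \eqref{tv}. Part (ii) follows from Lemma \ref{lem:global} and \eqref{EL}, since $\cN$ bounds the $L^1$--distance and $F$ bounds the difference of the wall pressures.
\end{proof}

\section{Uniqueness of Entropy Solutions}

This section needs no condition on $\rr$. We identify states with their conserved variables, and use the relative entropy and its flux,
\[
\cE(V|U)=\cE(V)-\cE(U)-\nabla\cE(U)(V-U),\qquad \cF(V|U)=-\nabla\cE(U)\Delta H.
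\]
By \eqref{gibbs}, the first three components of $\nabla\cE$ are $(u/\Theta)(-p,w,1)$. Hence
\begin{equation}\label{relflux}
\cF(V|U)=\frac u\Theta(U)\,\Delta p\,\Delta w.
\end{equation}

The next lemma is a version of the dissipation estimates in \cite{GKV,CFK}. Since all states are close to each other here, it has a direct proof. We state it for the family $-$. The other family follows by reflection in $\eta$.

\begin{lemma}\label{lem:diss}
Let $\Ka$ be large, and then $\delta$ small. Let $U^b,U^a,V^b,V^a$ lie within $\delta$ of each other. Suppose that $(U^b,U^a)$ is a $-$-front of strength $\alpha$, with $s=\lambda_-(U^b,U^a)$, and that $(V^b,V^a)$ satisfies the Rankine--Hugoniot and entropy conditions with speed $\dot\chi$. For $\Ka/2\le\Ka'\le2\Ka$, put
\[
\cD=(1-\Ka'|\alpha|)(\cF-\dot\chi\cE)(V^a|U^a)-(\cF-\dot\chi\cE)(V^b|U^b).
\]
{\rm(i)} If $\alpha$ is a rarefaction and $\dot\chi=s$, then $\cD\le C\alpha^2$.

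\noindent{\rm(ii)} If $\alpha$ is a shock and $\dot\chi=\lambda_-(V^b,V^a)$, then $\cD\le-c_0|\alpha|\,|\dot\chi-s|^2$.
\end{lemma}

\begin{proof}
Let $U^0=(U^a+U^b)/2$. Take dual eigenvectors $\br,\bl$ of the family $-$ at $U^0$, with $\nabla\lambda_-\cdot\br=1$. Multiply $\cE$ by a constant so that $D^2\cE(U^0)\br=\bl$. Write
\[
\sigma=\bl(U^b-U^a),\qquad V^b-U^0=t\br+\by\ \text{ with }\ \bl\by=0,\qquad \varsigma=\dot\chi-\lambda_-(U^0),
\]
and put $\varrho=|\sigma|+|t|+|\by|+|\varsigma|$. Here $\sigma$ is comparable to $-\alpha$, and $s=\lambda_-(U^0)+O(\sigma^2)$.

Let $\cD_0$ be the expression $\cD$ with $V^a$ replaced by $V^b$. Then
\begin{equation}\label{Dsplit}
\cD=\cD_0-(1-\Ka'|\alpha|)\,\dot\chi\,[\cE(V)]\le\cD_0.
\end{equation}
The gradient of $(\cF-\dot\chi\cE)(V^b|U)$ in $U$ is $-D^2\cE(U)\Phi$, where $\Phi=H(V^b)-H(U)-\dot\chi(V^b-U)$. At $U=U^0+r(U^b-U^a)$ with $|r|\le\frac12$, we have $\Phi=O(|\by|+\varrho^2)$ and
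\[
\bl\Phi=\tfrac12(t^2-r^2\sigma^2)-\varsigma(t-r\sigma)+O(\varrho|\by|+\varrho^3).
\]
Since $\lambda_-$ is the smallest eigenvalue, we also have $(\cF-\dot\chi\cE)(V^b|U^a)\ge c_0|\by|^2-C\varrho^3$. Integrating in $r$, we obtain
\begin{equation}\label{D0}
\cD_0\le\sigma\Big(\frac{t^2}2-\varsigma t-\frac{\sigma^2}{24}\Big)
+|\sigma|\big(-c_0\Ka|\by|^2+C\varrho|\by|+C\Ka\varrho^3\big).
\end{equation}
In case (i), $\sigma<0$ and $\varsigma=O(\sigma^2)$. The terms in $t^2$ and $|\by|^2$ absorb the errors up to $C|\sigma|^3$, which proves (i).

In case (ii), $\sigma>0$. Put $\sigma'=\bl(V^b-V^a)\ge0$, and add $\sigma'$ to $\varrho$. Then $\varsigma=t-\sigma'/2+O(|\by|+\varrho^2)$, and the entropy production of $V$ is $-\dot\chi[\cE(V)]=-\frac1{12}\sigma'^3(1+O(\delta))$. Thus \eqref{Dsplit} and \eqref{D0} give
\begin{equation}\label{D1}
\frac\cD\sigma\le-\frac{\varsigma^2}2-\frac{(\sigma'-\sigma)^2(2\sigma'+\sigma)}{24\sigma}-c_0\Ka|\by|^2+C\varrho|\by|+C\Ka\delta\Big(\varrho^2+\frac{\sigma'^3}\sigma\Big).
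\end{equation}
Let $\iota=|\varsigma|+|\sigma'-\sigma|+|\by|$, so that $\varrho\le C(\iota+\sigma)$. We distinguish two cases, using a small constant $\iota_0$ independent of $\Ka$.

\emph{Case 1. $\iota\le\iota_0\sigma$.} For $i=a,b$, write $V^i-U^i=t_i\br(U^i)+\by_i$, with $\by_i$ in the span of the other eigenvectors at $U^i$. Put $e=\sum_i|V^i-U^i|$. Then $e\le C(\iota_0+\delta)\sigma$ and $|\dot\chi-s|\le Ce$. Subtracting the Rankine--Hugoniot relations for $U$ and $V$ gives $|\by_a-\by_b|\le C\sigma e$. Moreover,
\[
(\cF-\dot\chi\cE)(V^i|U^i)=\tfrac12(V^i-U^i)\cdot D^2\cE(U^i)\big(DH(U^i)-s\big)(V^i-U^i)+O(e^3).
\]
This quadratic form has no cross term between $t_i$ and $\by_i$, and is positive definite in $\by_i$. Also $\lambda_-(U^a)-s\le-c_0\sigma$ and $\lambda_-(U^b)-s\ge c_0\sigma$. Hence
\[
\cD/\sigma\le-c_0(t_a^2+t_b^2)-c_0\Ka|\by_a|^2+Ce|\by_a|+C(\iota_0+\delta)e^2\le-c_0e^2
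\]
for small $\iota_0$ and $\delta$ and large $\Ka$. This proves (ii) in this case.

\emph{Case 2. $\iota>\iota_0\sigma$.} Now $\varrho\le C\iota/\iota_0$, and $\sigma'^3/\sigma\le C(\sigma'-\sigma)^2\sigma'/\sigma+C\sigma^2$. For large $\Ka$ and then small $\delta$, \eqref{D1} gives $\cD\le-c_0\sigma\iota^2$. Since $|\dot\chi-s|\le C\iota$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:unique}
There are $\delta_0,\eps_1>0$ with the following property. Let $U$ and $V$ be entropy solutions on $0<x<X$, with the same data and with deviation at most $\delta_0$. Suppose that $(U(x,\cdot),g)$ has size at most $\eps_1$ in Lagrangian variables for every $x$. Then $U=V$. In particular, for small $\eps_0$, the solution of Theorem \ref{thm:stable} is the only entropy solution with its data whose deviation is at most $\delta_0$.
\end{theorem}

\begin{proof}
Choose $\Lambda'>\Lambda$ with $|\cF|\le\Lambda'\cE$ for the relative quantities. Let $\eta_n\to\infty$ so slowly that $\eta_n\sup|U_0^n-U_0|^2\to0$. We run the algorithm of \S3 with the following shock paths. In the region $\eta<\eta_n-\Lambda'x$, each $k$-shock follows a generalized $k$-characteristic of $V$, that is, a Filippov solution of $\dot\chi=\lambda_k(V)$. Along it, for a.e. $x$, the traces of $V$ are equal or form an admissible $k$-shock, and $\dot\chi=\lambda_k(V^b,V^a)$; see \cite[\S10.2]{Daf}. Outside this region, shocks have their Rankine--Hugoniot speeds.

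Let $P(x,\eta)$ be the total strength of the $-$-fronts above $\eta$ and the $+$-fronts below $\eta$. Define the weight
\[
\mathsf w=\frac\Theta u(U^n)\,\exp\big(\Ka(P+C_2\Upsilon)\big).
\]
It lies between two positive constants. By \eqref{glimm}, for large $C_2$ it does not increase at any event.

We integrate the entropy inequality for $\mathsf w\,\cE(V|U^n)$ between the fronts, over $0<\eta<\eta_n-\Lambda'x$. The upper boundary gives a nonpositive term. Across an acoustic front, $\mathsf w$ jumps as required in Lemma \ref{lem:diss}. Across a stationary front, $P$ and $z_V$ are continuous, so that by \eqref{relflux} its contribution is at most $C|[z^n]|$. The wall contributes at most $C|w^n-g'|$. By Lemma \ref{lem:ft}(ii), we obtain
\[
\sup_{x\le x_*}\int_0^{\eta_n-\Lambda'x}|V-U^n|^2\,\dd\eta+\sum_{\rm shocks}\int|\alpha|\,|\dot\chi-s|^2\,\dd x\longrightarrow0.
\]
Thus $U^n\to V$, and $e_n\to0$ by the Cauchy--Schwarz inequality. By Lemma \ref{lem:limit}, $V$ is $C\eps_1$-regular on $(0,x_*)$. The same holds for $U$. Lemma \ref{lem:short} gives $U=V$ on $(0,x_*)$. We repeat the argument from $x_*,2x_*,\dots$, shortening the last interval if necessary.
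\end{proof}

\section{Instability of Shear Flows with $\rr\ge1$}

In the shear flow itself, many rays arrive at the same point, and their amplitudes may cancel. We show that a small acoustic perturbation separates them.

\begin{theorem}\label{thm:unstable}
Suppose that $\rr\ge1$, and let $g=0$. For all $\eps,L>0$, there are $X>0$ and two solutions $U,V$ on $0\le x\le X$, smooth apart from finitely many sheets, with the following properties. Their size in Lagrangian variables is at most $\eps$ at every $x\in[0,X]$, the difference $U_0-V_0$ has compact support, and
\[
\|U(X,\cdot)-V(X,\cdot)\|_{L^1(\dd y)}>L\,\|U_0-V_0\|_{L^1(\dd y)}.
\]
Consequently, $\bar U$ is not $L^1$--stable.
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to finitely many sheets and $\rr>1$.} Since $\bar U$ has no Cantor part, it is a limit, uniformly and in total variation, of shear flows that have finitely many sheets, are smooth between them, and are constant for large $y$. The impedance is not locally constant as a function of $\bar M$. We can therefore fix a state with $v=0$ and $p=\bar p$, as close to $\bar U(\infty)$ as we wish, whose impedance is different. Attach it to each approximation by one more sheet at the top. The reflection coefficient of this sheet tends to some $R_*>0$.

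For $r'\ge r$, we have $\Psi_R(r')\ge\Psi_R(r)+T^2(r'-r)$. Also, each finite composition in \eqref{index} is lower semicontinuous in the coefficients, by Lemma \ref{lem:index}(i). The lower limit of the new indices is thus at least $\rr+R_*\prod T_j^2>1$. We replace $\bar U$ by one of these flows, and keep $\xi=\bar\xi$ from now on.

\emph{Step 2. Growth of the total weight.} Fix $\eta_0$ above the top sheet. Let $\mathfrak m(X)$ be the total weight of the finitely many rays on $[0,X]$ that start downward from $(0,\eta_0)$. By Lemma \ref{lem:index}(i), there is a finite set of first-return rays at the wall with total weight $r_1>1$. Follow the direct ray to the wall by any $n$ of these, and then by one crossing of the lowest layer. This shows that $\int_0^{Cn}\mathfrak m(X)\,\dd X\ge c_0r_1^n$. Hence $\mathfrak m$ is essentially unbounded. Fix $X$ such that $\mathfrak m(X)$ is as large as we please and no ray ends on a sheet or on the wall.

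\emph{Step 3. Separation of the rays.} Let $\phi$ be smooth and compactly supported above the top sheet. For small $t$, the data $z=\bar z+t\phi$ give a solution $U_t$ on $[0,X]$ that is smooth in each layer and depends smoothly on parameters in the data. Indeed, \eqref{smooth} is then a $2\times2$ system with noncharacteristic boundaries, and the conditions $[z]=0$ and $w(x,0)=0$ determine the outgoing components, so that the classical theory \cite{LY} applies.

Each ray persists as a ray of $U_t$. Its arrival at its original terminal height is delayed by $t\mathcal J(\phi)+o(t)$, where $\mathcal J(\phi)$ is the integral, with respect to $|\dd\eta|$ along the original ray, of the first variation of $1/|\lambda_\pm|$. The functional $\mathcal J$ is linear. We claim that two distinct rays with the same endpoint and final direction have different functionals.

Follow the two rays backward until they part, at a point $(x_1,\eta_1)$ on a sheet. The first arrives there from above, and the second from below. Their common final portion contributes equally to both functionals. Let $\zeta$ be the travel time, and put $\zeta_*=x_1+\zeta(\eta_1)$. The quantity $x+\zeta$ is constant on descending segments and increases on ascending ones. In particular, $\zeta_*>\zeta(\eta_0)$. Choose $\phi$ so that the linearized solution has the initial values
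\[
f_+=0,\qquad f_-=\varphi\big((\zeta-\zeta_*)/h\big),\qquad \varphi\in C_c^\infty(-1,1),\quad\varphi(0)=1.
\]
This solution vanishes for $x+\zeta<\zeta_*-h$. An ascending characteristic crosses the strip $\zeta_*-h\le x+\zeta\le\zeta_*$ within a distance $O(h)$. Integration along characteristics and \eqref{scatter} show that $f$ is uniformly bounded in this strip. They also show that, on the line $x+\zeta=\zeta_*$ and outside $O(h)$-neighborhoods of the sheets and the wall,
\[
f_+=O(h),\qquad f_-=\prod_{y_j>\eta}T_j+O(h).
\]
Before $(x_1,\eta_1)$, the second ray meets the strip along a length $O(h)$, and thus contributes $O(h)$. The first ray runs along the line $x+\zeta=\zeta_*$ during its whole last descent, and otherwise meets the strip along a length $O(h)$. By genuine nonlinearity, the coefficient of $f_-$ in the variation of $1/|\lambda_-|$ is negative and bounded away from zero. The contribution of the first ray therefore stays away from zero as $h\to0$. This proves the claim.

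A vector space is not a finite union of hyperplanes. Hence one $\phi$ separates all such pairs. For small $t\ne0$, the rays of $U=U_t$ with the same final direction then have distinct endpoints at $x=X$.

\emph{Step 4. Amplification.} Linearize at $U$, with $\xi$ fixed. In the variables $q_\pm$, the equations in the layers are
\[
\partial_xq_\pm+\partial_\eta(\lambda_\pm q_\pm)=O(t)\,q_\pm+O(1)\,q_\mp.
\]
At the sheets, \eqref{scatter} holds up to errors $O(t)$ in the coefficients. At the wall, $f_+=(1+O(t))f_-$. Take $q_+(0,\cdot)=0$, and let $q_-(0,\cdot)$ be a narrow nonnegative smooth bump of unit mass at $\eta_0$.

Without the terms $O(1)q_\mp$, the solution consists of narrow pulses along the rays. The absolute mass of each pulse is the weight of its ray times $1+O(t)$. By Step 3, pulses of the same family have disjoint supports at $x=X$. Restoring the omitted terms changes the solution by a function that is bounded independently of the width of the bump, because each characteristic crosses the finitely many pulses of the other family transversally. For small $t$ and then small width, we conclude that $\|q(X,\cdot)\|_{L^1}\ge\mathfrak m(X)/2$.

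Let $V$ be the solution obtained by adding a sufficiently small multiple of this initial perturbation to $U$. Then
\[
\|\Delta z(X,\cdot)\|_{L^1(\dd\eta)}\ge c_0\,\mathfrak m(X)\,\|\Delta z(0,\cdot)\|_{L^1(\dd\eta)}.
\]
Return to the physical plane by $y=\int_0^\eta m\tau\,\dd\eta'$. The perturbations lie above the top sheet, where the background is constant. Hence both incoming flows are small, smooth, compactly supported perturbations of it. Since $\Delta\xi=0$ and $\TV(z_V(X,\cdot))=O(t)$, \eqref{EL} gives the same inequality for $\|U-V\|_{L^1(\dd y)}$, with a constant $c_0$ independent of $X$. Taking $\mathfrak m(X)>L/c_0$ proves the first assertion.

Finally, suppose that $\bar U$ were $L^1$--stable. For small $\eps$, Theorem \ref{thm:unique} identifies $U$ and $V$ with the solutions of Definition \ref{def:stable} on $[0,X]$. Taking $L=C_0$ gives a contradiction.
\end{proof}

\end{document}
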